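\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\title{High values of Ruijsenaars-Schneider eigenvectors and a non-Gaussian logarithmically correlated process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first recall the picture in which high values of a disorder-generated multifractal are governed by a logarithmically correlated field. Fyodorov and Giraud supported it by computing, to lowest order in $\epsilon$, the covariance of log-intensities for eigenvectors of the $M\times M$ Ruijsenaars-Schneider ensemble with coupling $a=1+\epsilon$. We then prove their logarithmic law uniformly for $|\epsilon|\le(\ln M)^{-C_0}$, far beyond the perturbative range $|\epsilon|\ll M^{-1/2}$, and identify the limiting field. It has exactly the covariance of periodic $1/f$ noise, but it is not Gaussian. Finally we determine the high values in the same range of $\epsilon$. The singularity spectrum is explicit and not parabolic, the moments freeze, and the largest intensity obeys $\ln(Mp_m)/|\epsilon|=v_*\ln M-\frac{3}{2s_*}\ln\ln M+o(\ln\ln M)$ with $v_*\approx3.81$, $s_*\approx0.310$. This proves the $3/2$ law of Fyodorov, Le Doussal and Rosso in this regime, and corrects the values $v_*=2$, $s_*=1$ given by the parabolic spectrum.
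\end{abstract}

\section{Introduction}

\subsection{General setting}
Wave functions at a localisation transition fluctuate on all scales between the lattice spacing and the size of the sample \cite{EM}. Their intensities $p_x=|\Psi_x|^2$, $x=1,\ldots,M$, are described by a singularity spectrum $f(\alpha)$: about $M^{f(\alpha)}$ sites carry an intensity of order $M^{-\alpha}$. Equivalently, the moments scale as $\sum_xp_x^q\sim M^{-\tau_q}$. In a typical sample the exponents $\alpha$ stop at the left zero $\alpha_-$ of $f$. For $q>f'(\alpha_-)$ the moments are therefore dominated by the highest peaks and the typical $\tau_q$ is linear in $q$, a phenomenon known as freezing.

\subsection{$1/f$ noises}
Self-similarity suggests that $\ln p_x$ is a logarithmically correlated field \cite{F10}. The basic periodic example is the Gaussian $1/f$ noise, with covariance $-2\ln|2\sin(\pi r/M)|$ at distance $r$. Its maximum lies near $2\ln M-\frac32\ln\ln M$, whereas independent variables would give $\frac12$ in place of $\frac32$ \cite{CLD,FB}. The coefficient $\frac32$ is now a theorem for branching processes \cite{Bramson,Aidekon}, for a large class of Gaussian fields \cite{DRZ}, and for characteristic polynomials of circular ensembles \cite{PZ,CMN}.

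\subsection{Disorder-generated multifractals}
Fyodorov, Le Doussal and Rosso \cite{FLR} conjectured that the same mechanism operates in generic disordered multifractals, Gaussian or not. For $p_m=\max_xp_x$ they predicted
\begin{equation}\label{flr}
-\ln p_m\approx\alpha_-\ln M+\frac{3}{2f'(\alpha_-)}\ln\ln M .
\end{equation}
Fyodorov and Giraud \cite{FG} tested this picture on the Ruijsenaars-Schneider ensemble (RSE). They derived the logarithmic covariance at the lowest order of perturbation theory and examined \eqref{flr} numerically. Recent rigorous work on non-ergodic eigenvectors includes multifractal scaling for point scatterers \cite{KU} and extremes in the Rosenzweig-Porter model, which are of Gumbel type and show no freezing \cite{FSS}. For the RSE we know of no published proof of \eqref{flr}.

A covariance does not determine high values, and three questions remain. ({\bf i}) Does the logarithmic law survive outside the perturbative range, and what is the underlying field? ({\bf ii}) How many sites lie above a given high level? ({\bf iii}) How high is the maximum? We answer them below in the regime of weak multifractality.

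\section{Ruijsenaars-Schneider model}
The RSE \cite{BGS09,BGS11} consists of the unitary matrices
\begin{equation}\label{lax}
L_{jk}=\frac{e^{i\Phi_j}}{M}\,\frac{1-e^{2\pi ia}}{1-\omega^{j-k+a}},\qquad \omega^t=e^{2\pi it/M},\quad j,k\in\mathbb{Z}_M,
\end{equation}
with independent uniform phases $\Phi_j$. Let $\Psi$ be a normalized eigenvector, chosen uniformly among the $M$ eigenvectors and given a uniform overall phase. We put
\[
a=1+\epsilon,\qquad\psi=\sqrt M\,\Psi,\qquad V_x=\ln|\psi_x|^2,\qquad n=\ln M,\qquad\ell=\ln\ln M .
\]
Expanding in $\epsilon$ at fixed $M$ and $q$, Bogomolny and Giraud \cite{BG} obtained the parabolic law $\tau_q=q-1-q(q-1)\epsilon^2$. The same expansion gives $\operatorname{Cov}(V_x,V_{x+r})\sim-2\epsilon^2\ln(r/M)$ for $r\ll M$ \cite{FG}. The first correction to $\Psi$ has mean square norm of order $\epsilon^2M$ (see Eq.~(70) of \cite{BG}), so these calculations give no control beyond $|\epsilon|\sim M^{-1/2}$. We assume only that
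\begin{equation}\label{range}
0<|\epsilon|\le(\ln M)^{-C_0},
\end{equation}
where $C_0$ is an absolute constant. The proof works with $C_0=500$, which we have not tried to reduce.

The answers involve the function
\begin{equation}\label{Lambda}
\Lambda(s)=\frac{\arcsin^2(\pi s)}{\pi^2},\qquad|s|<\frac1\pi,
\end{equation}
and its Legendre transform $\Lambda^*$. For $0<\vartheta<\pi/2$ they are related by
\begin{equation}\label{param}
s=\frac{\sin\vartheta}{\pi},\qquad v=\Lambda'(s)=\frac{2\vartheta}{\pi\cos\vartheta},\qquad\Lambda^*(v)=sv-\Lambda(s)=\frac{2\vartheta\tan\vartheta-\vartheta^2}{\pi^2}.
\end{equation}
The equation $\Lambda^*=1$ has a unique root $\vartheta_*\approx1.344$, which defines $s_*\approx0.310$ and $v_*\approx3.81$. We prove the following statements as $M\to\infty$, uniformly in the range \eqref{range}.

\medskip\noindent({\bf i}) {\it Correlations.} Uniformly for $1\le r\le M/2$,
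\begin{equation}\label{res1}
\epsilon^{-2}\operatorname{Cov}(V_x,V_{x+r})=-2\ln\Big(2\sin\frac{\pi r}{M}\Big)+O(r^{-1}+n^{-4}).
\end{equation}
With independent standard complex Gaussians $a_j,b_j$, the Fourier coefficients converge in finite-dimensional distributions:
\begin{equation}\label{res1b}
\frac1{\epsilon M}\sum_xV_x\,\omega^{px}\ \longrightarrow\ \frac1p\sum_{j=0}^{p-1}a_jb_{p-1-j},\qquad p=1,2,\ldots
\end{equation}

\noindent({\bf ii}) {\it Counting function.} Let $\mathcal N(v)$ be the number of sites with $p_x\ge M^{-1+|\epsilon|v}$. Then
\begin{equation}\label{res2}
\E\{\mathcal N(v)\}=M^{1-\Lambda^*(v)+o(1)}\quad(v>0),\qquad
\mathcal N(v)=M^{1-\Lambda^*(v)+o(1)}\quad(0<v<v_*),
\end{equation}
the second relation holding in probability. For $q=s/|\epsilon|$ with fixed $s>0$, in probability,
\begin{equation}\label{res2b}
-\frac1{\ln M}\ln\sum_xp_x^q=o(1)+\begin{cases}q-1-\Lambda(s),&s\le s_*,\\ q-sv_*,&s\ge s_*.\end{cases}
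\end{equation}

\noindent({\bf iii}) {\it Highest component.} In probability,
\begin{equation}\label{res3}
\frac{\ln(Mp_m)}{|\epsilon|}=v_*\ln M-\frac{3}{2s_*}\ln\ln M+o(\ln\ln M).
\end{equation}

By \eqref{res2} the singularity spectrum is $f(1-|\epsilon|v)=1-\Lambda^*(v)$. Hence $\alpha_-=1-v_*|\epsilon|$ and $f'(\alpha_-)=s_*/|\epsilon|$, and \eqref{res3} is the prediction \eqref{flr}.

Below, $c$ and $C$ denote positive constants that may change from line to line. An event holds with overwhelming probability (w.o.p.) if it fails with probability at most $Ce^{-cn^2}$. This property survives union bounds over $M^C$ events. The vector $\xi$ has independent entries uniform on the unit circle, and $g$ has independent standard complex Gaussian entries. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$, and $\langle H\rangle_u=\langle u,Hu\rangle$.

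We use two theorems of Zaitsev, stated in Section~3 and Corollary~1 of \cite{Z}.
\begin{itemize}
\item[(Z1)] Let a random vector in $\mathbb R^d$ have a log-Laplace transform $\varphi(z)$ analytic for $z\in\mathbb C^d$, $|z|<1/\tau$. Suppose that there $|\partial_{u'}\partial_u^2\varphi(z)|\le\tau|u'|\,\partial_u^2\varphi(0)$ for all $u,u'\in\mathbb R^d$. Then for each $\lambda>0$ it can be coupled within distance $\lambda$ to the Gaussian vector with the same mean and covariance, outside probability $Cd^2\exp(-c\lambda/(d^2\tau))$. Sums of independent centred vectors bounded by $\tau$ satisfy the hypothesis with $C\tau$.
\item[(Z2)] The first $k$ partial sums of $\xi$ and $g$ can be coupled within $C\ln k+\lambda$ of each other, outside probability $Ce^{-c\lambda}$.
\end{itemize}

\section{Eigenvectors in the Ruijsenaars-Schneider model}\label{sec:vec}
In this section we express $V_x$ as a quadratic form in $\psi$, and show that inside this form $\psi$ may be replaced by $\xi$. We never compare $\psi$ with the unperturbed eigenvector of the same sample.

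\subsection{An exact identity for the intensity}
Let $e_p=(\omega^{pj})_j$ for $0\le p<M$, let $D=\operatorname{diag}(e^{i\Phi_j})$, and let $(Su)_j=u_{j+1}$. Summing a geometric series gives $Le_p=\omega^{ap}De_p$. Up to a constant phase, therefore,
\[
L=DSW,\qquad W=e^{\epsilon h},\qquad he_p=\frac{2\pi i}{M}\Big(p-\frac{M-1}2\Big)e_p .
\]
The matrix $h$ is anti-Hermitian, with $\|h\|\le\pi$, zero diagonal, and $h_{jk}=\frac\pi M(\cot\frac{\pi(j-k)}M-i)$ for $j\ne k$.

We identify functions on $\mathbb Z_M$ with diagonal matrices. Introduce the sawtooth $\sigma^x_{x+j}=1-j/M$, $1\le j\le M$, and set
\[
A_x=[\sigma^x,h],\qquad X_x(u)=\langle A_x\rangle_u .
\]
The matrix $A_x$ is Hermitian with zero diagonal, and $\|A_x\|\le2\|\sigma^x-\frac12\|\,\|h\|\le\pi$. Since $\sigma^x_{j+1}-\sigma^x_j=\delta_{jx}-1/M$, any function $\theta$ equals $\sum_x(\theta_{x+1}-\theta_x)\sigma^x$ plus a constant. Hence
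\begin{equation}\label{comm}
[\theta,h]=\sum_x(\theta_{x+1}-\theta_x)A_x,\qquad W^*\theta W-\theta=\int_0^\epsilon e^{-th}[\theta,h]e^{th}\,dt .
\end{equation}
The eigenvalue equation implies $|(W\psi)_{j+1}|=|\psi_j|$, so that
$\langle W^*\sigma^xW-\sigma^x\rangle_\psi=\sum_j(\sigma^x_{j+1}-\sigma^x_j)|\psi_j|^2$. This gives, for every $\epsilon$ and $M$,
\begin{equation}\label{exact}
|\psi_x|^2=1+\int_0^\epsilon X_x(e^{th}\psi)\,dt .
\end{equation}

\subsection{Structure of the kernel}
For an arc $I\subset\mathbb Z_M$ write $u(I)=\sum_{j\in I}u_j$. We measure cancellations in $u$ by the norms
\[
|u|_x=\max\big\{|u(I)|/\sqrt{|I|}:\ I\text{ has an endpoint at }x+\tfrac12\big\},\qquad|u|_*=\max_x|u|_x .
\]
Let $\rho_x(j)$ be the distance from $j$ to $x+\frac12$, and $\rho_J=\min_{j\in J}\rho_x(j)$. The annulus $U(t,t')=\{e^t<\rho_x\le e^{t'}\}$ is said to have width $t'-t$. We write $A_x^U=\one_UA_x\one_U$, and $X_x^U$ for the corresponding form.

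Take $x=0$ and $1\le j,k\le M$. Then $A_0=\tilde A_0+M^{-1}\mathrm{Id}$, where
\begin{equation}\label{kernel}
(\tilde A_0)_{jk}=-\frac1M\,\kappa\Big(\frac{j-k}M\Big),\qquad\kappa(z)=\pi z(\cot\pi z-i).
\end{equation}
The function $\kappa$ is analytic in the unit disc, where $|\kappa(z)|\le C/(1-|z|)$. Divide $\{1,\ldots,M\}$ into cells $I$ of diameter at most $\rho_I/4$, with $O(1)$ cells in each annulus of unit width. If $j_0,k_0$ are the first sites of two cells $I,J$, then $M-|j_0-k_0|\ge\rho_I+\rho_J$. Cauchy's estimate on discs of radii $\rho_I/2$ and $\rho_J/2$ gives, on $I\times J$,
\[
(\tilde A_0)_{jk}=\sum_{p,p'\ge0}c_{pp'}\Big(\frac{j-j_0}{\rho_I}\Big)^p\Big(\frac{k-k_0}{\rho_J}\Big)^{p'},\qquad|c_{pp'}|\le\frac{C\,2^{p+p'}}{\rho_I+\rho_J}.
\]
Each term has rank one, with monotone factors bounded by $4^{-p}$ and $4^{-p'}$. By summation by parts, this block contributes at most $C|u|_0|u'|_0\sqrt{\rho_I\rho_J}/(\rho_I+\rho_J)$ to $\langle u,\tilde A_0u'\rangle$. Its restriction to subsets $I'\times J'$ has trace norm at most $C\sqrt{|I'||J'|}/(\rho_I+\rho_J)$. Summing over cells, we find for any $x$, any set $J$ and any $R$
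\begin{gather}
|\langle u,\tilde A_xu'\rangle|\le Cn\,|u|_x|u'|_x,\qquad|\langle u,A_xu'\rangle|\le Cn\,|u|_*|u'|_*,\label{bil}\\
\|\one_JA_x\|_1\le C\sqrt{|J|/\rho_J},\qquad\|\one_{\{\rho_x\le R\}}A_x\one_{\{\rho_x>R\}}\|_1\le C.\label{trace}
\end{gather}
If $u,u'$ are supported in an annulus of width $N\ge1$, the factor $n$ in the first bound can be replaced by $N$. By \eqref{trace}, deleting such an annulus changes $A_x$ by $O(N)$ in trace norm, and decoupling the inside of any radius from the outside changes it by $O(1)$.

Since $h$ is a combination of shifts of total weight $O(n)$, we have $|hu|_*\le Cn|u|_*$. Equations \eqref{exact} and \eqref{bil} now show that
\begin{equation}\label{linear}
|\psi|_*\le2n\quad\Longrightarrow\quad X_x(\psi)=O(n^3),\quad V_x=\epsilon X_x(\psi)+O(\epsilon^2n^6)\quad\text{for all }x.
\end{equation}

\subsection{Twisting the phases}
Denote the eigenpairs by $(\lambda_\alpha,\psi^\alpha)$. Call $L$ {\it $R$-regular} if all eigenphase spacings are at least $\frac34\cdot\frac{2\pi}M$ and all $|\psi^\alpha|_*\le R$.

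The spacing condition improves itself. Let $Q=\operatorname{diag}(\omega^j)$. Acting on the vectors $e_p$, one checks the rank-one relation that underlies the spectral theory of the model \cite{BGS11},
\[
LQ-\omega^aQL=M^{-1}(1-e^{2\pi i\epsilon})\,Le_0e_{M-1}^* .
\]
For $R$-regular $L$, summation by parts bounds the overlaps of each $\Psi^\alpha$ with $e_0$ and $e_{M-1}$ by $CR$. Therefore
\[
1=\sum_\beta|\langle\Psi^\beta,Q\Psi^\alpha\rangle|^2\le C\epsilon^2R^4\sum_\beta\frac1{M^2|\lambda_\beta-\omega^a\lambda_\alpha|^2}.
\]
Without its largest term the last sum is $O(1)$. If $|\epsilon|R^2$ is small, some eigenvalue thus lies within $C|\epsilon|R^2/M$ of $\omega^a\lambda_\alpha$. It is the successor of $\lambda_\alpha$, because two spacings add up to at least $\frac32\cdot\frac{2\pi}M$. So
\begin{equation}\label{spacing}
\text{every spacing equals }\frac{2\pi}M\big(1+O(\epsilon R^2)\big).
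\end{equation}

Now let $\theta$ be a real function of total variation at most $K$, where $1\le K\le n^{88}$. Let $L'$ have the phases $\Phi_j+\theta_j-\theta_{j+1}$. We claim that {\it if $L$ is $2n$-regular, the eigenvectors of $L$ and $L'$ can be matched bijectively, with suitable overall phases, so that}
\begin{equation}\label{twist}
|\psi'-e^{i\theta}\psi|_*\le C|\epsilon|(Kn)^5 .
\end{equation}
To prove it, join $L$ to $L'$ by $L(t)=e^{it\theta}DSe^{-it\theta}W$. Then $\dot L=i[\theta,L]-iL(W^*\theta W-\theta)$. While the spectrum is simple, the overall phases can be chosen so that
\[
\dot\psi^\alpha=i\theta\psi^\alpha-i\sum_{\beta\ne\alpha}\frac{\lambda_\beta\langle\psi^\beta,(W^*\theta W-\theta)\psi^\alpha\rangle}{M(\lambda_\alpha-\lambda_\beta)}\,\psi^\beta .
\]
Put $R=5Kn$. As long as $L(t)$ is $R$-regular, the numerators are at most $C|\epsilon|KnR^2$ by \eqref{comm} and \eqref{bil}, and the inverse denominators sum in modulus to $O(n)$. By summation by parts, multiplication by $e^{it\theta}$ with $|t|\le1$ increases $|\cdot|_*$ by a factor at most $1+K$. Duhamel's formula gives
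\[
|\psi^\alpha(t)-e^{it\theta}\psi^\alpha(0)|_*\le C|\epsilon|K^2n^2R^3,\qquad\text{and so}\qquad|\psi^\alpha(t)|_*\le4Kn+1<R .
\]
Together with \eqref{spacing}, this shows that both regularity conditions remain strict. By continuity they hold up to $t=1$, which proves \eqref{twist}.

\subsection{Regularity with overwhelming probability}
Twisting preserves the ensemble, so we can use it to randomize the relative phases of pieces of an eigenvector. Halve an arc $I$ as evenly as possible and repeat $k$ times in all, leaving single sites intact. Call the resulting partition $\mathcal P_k(I)$, and put
\[
T_k(I)=\frac1{|I|}\sum_{J\in\mathcal P_k(I)}|\psi(J)|^2 .
\]
Fix $m$ with $n^{62}\le2^m<2n^{62}$. We claim that {\it w.o.p.\ $L$ is $n$-regular and, for every eigenvector and every arc,}
\begin{equation}\label{temp}
|T_m(I)-1|\le n^{-26}.
\end{equation}

We first prove this on the event that $L$ is $2n$-regular. Fix $I$. Let $\theta$ vanish outside $I$ and take independent uniform values in $[0,2\pi]$ on the arcs of $\mathcal P_{m+1}(I)$, independently of $L$. The matrix $L^0$ obtained by twisting $L$ with $-\theta$ is independent of $\theta$. By \eqref{twist}, every eigenvector of $L$ is within $n^{-100}$, in the norm $|\cdot|_*$, of $u=e^{i\theta}\psi^0$ for some eigenvector $\psi^0$ of $L^0$.

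Condition on $L^0$. Up to phase there are $M$ candidates $\psi^0$, and only those with $|\psi^0(J)|\le3n\sqrt{|J|}$ for all $J\in\mathcal P_{m+1}(I)$ matter. For the vector $u$,
\[
T_m(I)-T_{m+1}(I)=\frac2{|I|}\sum_J\operatorname{Re}\overline{u(J')}\,u(J''),
\]
where $J',J''$ are the halves of $J\in\mathcal P_m(I)$, $|J|>1$. This is a sum of at most $2^m$ independent centred terms, each bounded by $Cn^22^{-m}$. By Hoeffding's inequality its modulus is w.o.p.\ at most $n^32^{-m/2}$. A union bound gives $|T_m-T_{m+1}|\le2n^{-28}$ for all arcs and all eigenvectors of $L$.

For $k\ge m$, the difference $T_k(I)-T_{k+1}(I)$ is a weighted mean of $T_m(J)-T_{m+1}(J)$ over $J\in\mathcal P_{k-m}(I)$, so it obeys the same bound. After $O(n)$ halvings only single sites remain, and then $T_k(I)=1+O(\epsilon n^3)$ by \eqref{linear}. Telescoping gives \eqref{temp}.

Repeat the randomization with $\theta$ constant on the arcs of $\mathcal P_m(I)$. By \eqref{temp}, only candidates with $T_m(I)\le2$ matter. For these, Hoeffding's inequality gives $|u(I)|\le\frac n2\sqrt{|I|}$ w.o.p. So the probability that $L$ is $2n$-regular but not $n$-regular is at most $Ce^{-cn^2}$, uniformly in $|\epsilon|\le n^{-C_0}$.

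We remove the assumption by a continuity argument of the kind used for local laws of random matrices. At $\epsilon=0$ the eigenvalues are equally spaced, $|\psi_j|=1$, and twisting by any $\theta$ multiplies $\psi$ exactly by $e^{i\theta}$. Thus $\psi$ has the law of $\xi$, and $L$ is $n$-regular w.o.p. A change of $\epsilon$ by at most $M^{-3}$ changes $L$ by $O(M^{-3})$. In view of \eqref{spacing}, it moves the vectors $\psi^\alpha$ of an $n$-regular matrix by $O(M^{-3/2})$ in Euclidean norm, and the new matrix is $2n$-regular. A union bound over at most $M^3$ steps proves the claim.

In particular the discriminant of $L$ is a nonzero polynomial in the $e^{i\Phi_j}$, so the spectrum is almost surely simple.

\subsection{Replacing the eigenvector by independent phases}
We now show that {\it for any two sites $x,y$, the vectors $\psi$ and $\xi$ can be coupled so that w.o.p.}
\begin{equation}\label{couple}
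|\psi-\xi|_z\le n^{-10},\qquad|X_z^U(\psi)-X_z^U(\xi)|\le n^{-7},\qquad z=x,y,
\end{equation}
{\it for all unions $U$ of at most two arcs.}

Cut the circle at $z+\frac12$ and at distances $\lceil(1+n^{-24})^k\rceil\le M$ from it in both directions, for $z=x,y$. This produces $O(n^{25})$ arcs $I$. Twist with a function $\theta$ taking independent uniform values on the arcs of all the $\mathcal P_m(I)$. The matched eigenvector $\psi'$ has the same law as $\psi$ (choose it afresh if $L$ is not $2n$-regular). By \eqref{twist} it is w.o.p.\ within $n^{-50}$ of $u=e^{i\theta}\psi$.

Given $\psi$, the variables $u(I)/\sqrt{|I|}$ are independent. There are two cases.
\begin{itemize}
\item If $|I|\le2^m$, every site has its own phase. By \eqref{linear}, the variable is within $n^{-50}$ of a normalized sum of $|I|$ independent uniform phases.
\item If $|I|>2^m$, it is a sum of independent isotropic terms bounded by $Cn^{-30}$, of total variance $T_m(I)$. By (Z1) and \eqref{temp}, it can be coupled w.o.p.\ within $2n^{-25}$ of a standard complex Gaussian.
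\end{itemize}
These reference laws do not depend on $\psi$ or $\epsilon$, and the case $\epsilon=0$ is that of $\xi$. Gluing the two couplings and renaming $\psi'$ as $\psi$, we get $|\psi(I)-\xi(I)|\le n^{-24}\sqrt{|I|}$ for all $I$, w.o.p.

An arc $J$ starting at $z+\frac12$ consists of $O(n^{25})$ complete arcs $I$ and a remainder of length at most $n^{-24}|J|$. The Cauchy-Schwarz inequality and $|\psi|_*,|\xi|_*\le n$ give $|\psi(J)-\xi(J)|\le Cn^{-11}\sqrt{|J|}$. This is the first part of \eqref{couple}. The second follows from \eqref{bil} and $|\one_Uu|_z\le C|u|_z$, the diagonal term being controlled by \eqref{linear}.

\section{Correlations in the Ruijsenaars-Schneider model}
By \eqref{linear} and \eqref{couple}, w.o.p.\ $V_z/\epsilon=X_z(\xi)+O(n^{-7})$ and $X_z(\xi)=O(n^3)$ at two given sites. To take expectations we need a crude bound on the exceptional event. Always $|X_z(\xi)|\le\pi M$, so it suffices to show that $\E\{|V_x/\epsilon|^4\}\le M^C$.

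For $|\epsilon|\le1/(2\pi M)$ this follows from \eqref{exact}. Otherwise consider $P=\det(\delta_x,L\delta_x,\ldots,L^{M-1}\delta_x)$. It is a polynomial of degree at most $M^2$ in the $e^{i\Phi_j}$, and
\[
|P|=\prod_\alpha|\Psi^\alpha_x|\prod_{\alpha<\beta}|\lambda_\alpha-\lambda_\beta|\le1 .
\]
As a function of one phase, $\ln|P|$ is a constant plus at most $M^2$ terms $\ln|e^{i\Phi}-\zeta|$, whose centred $L^4$ norms are bounded uniformly in $\zeta$. Averaging the phases one at a time shows that $\ln|P|$ has centred $L^4$ norm $O(M^3)$. For $n$-regular $L$ we have $\ln|P|\ge-M^3$, so its mean is $O(M^3)$ too. The required bound follows from $\ln|P|-M^2\le\ln|\Psi_x|\le0$.

Since $A_x$ has zero diagonal, $\E\{X_x(\xi)\}=0$ and $\E\{X_x(\xi)X_y(\xi)\}=\Tr A_xA_y$. Thus
\[
\epsilon^{-2}\operatorname{Cov}(V_x,V_y)=\Tr A_xA_y+O(n^{-4}).
\]
The Fourier expansion of the sawtooth gives
\begin{equation}\label{fourier}
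A_x=\sum_{p=1}^{M-1}\frac{\omega^{-px}\,[Q^p,h]}{M(\omega^p-1)},\qquad[Q^p,h]e_k=2\pi i\Big(\one_{k\ge M-p}-\frac pM\Big)e_{k+p}.
\end{equation}
The commutators are mutually orthogonal, with $\|[Q^p,h]\|_2^2=4\pi^2p(M-p)/M$. Hence
\begin{equation}
\Tr A_xA_{x+r}=\frac{\pi^2}{M^3}\sum_{p=1}^{M-1}\frac{p(M-p)}{\sin^2(\pi p/M)}\cos\frac{2\pi pr}M ,
\end{equation}
which for $r=0$ is the variance found in \cite{BG}. The coefficient of the cosine equals $1/p+1/(M-p)$ plus $M^{-1}$ times a smooth function of $p/M\in[0,1]$. Partial sums of the cosines are $O(M/r)$. Summation by parts therefore gives $2\sum_{p\ge1}p^{-1}\cos(2\pi pr/M)+O(1/r)$, which is \eqref{res1}.

Next put $\hat u_k=\langle e_k,u\rangle/\sqrt M$, with $k$ taken modulo $M$. By \eqref{fourier},
\[
\frac1M\sum_xX_x(\psi)\,\omega^{px}=\frac{2\pi i}{M(\omega^p-1)}\Big(\sum_{j=0}^{p-1}\overline{\hat\psi_j}\,\hat\psi_{j-p}-\frac pM\langle Q^p\rangle_\psi\Big).
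\]
For fixed $p$ the prefactor tends to $1/p$, and the last term is $O(\epsilon n^3)$ by \eqref{linear}. For fixed $k$, summation by parts and \eqref{couple} give $\hat\psi_k-\hat\xi_k\to0$. By the central limit theorem the $\hat\xi_k$ converge to independent standard complex Gaussians. This proves \eqref{res1b}.

\section{High values in the Ruijsenaars-Schneider model}
By \eqref{linear}, it remains to study the high values of $X_x(\psi)$ if $\epsilon>0$, and of $-X_x(\psi)$ if $\epsilon<0$. Everything below holds equally for $-A_x$, because $\Lambda$ is even, so we take $\epsilon>0$. We use first and second moments with a barrier, a method going back to Bramson \cite{Bramson}. It involves only two sites at a time, which is what \eqref{couple} allows. Forms are evaluated at $\xi$ unless stated otherwise, and constants may depend on a fixed $s\in(0,1/\pi)$.

\subsection{Laplace transforms}
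Put $Z(H)=\det(1-sH)^{-1}$, for matrices with $s\|H\|$ smaller than and bounded away from $1$. Differentiation along a segment gives
\begin{equation}\label{lip}
|\ln Z(H)-\ln Z(H')|\le C\|H-H'\|_1 .
\end{equation}
If $H$ is Hermitian with non-negative diagonal, then
\begin{equation}\label{dom}
\E\{e^{s\langle H\rangle_\xi}\}\le\E\{e^{s\langle H\rangle_g}\}=Z(H).
\end{equation}
Indeed, the dependence on one entry has the form $\exp(b|u_j|^2+2\operatorname{Re}\bar\zeta u_j)$ with $0\le b<1$. Its mean is $e^bI_0(2|\zeta|)\le e^{b+|\zeta|^2}$ for a uniform phase, and $(1-b)^{-1}e^{|\zeta|^2/(1-b)}$ for a Gaussian. So each replacement of $\xi_j$ by $g_j$ increases the mean.

Let $G$ be Hermitian with zero diagonal and $\|G\|\le\eta$. Applying \eqref{lip} and \eqref{dom} to $H\pm cG/\eta$ gives
\begin{equation}\label{tail}
\E\{e^{s\langle H\rangle_\xi};\ |\langle G\rangle_\xi|>\lambda\}\le2Z(H)\,e^{-c\lambda/\eta}\qquad\text{for }\lambda\ge C\|G\|_1 .
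\end{equation}

The function $\Lambda$ enters as follows. For $U=U(t,t+N)$ with $0\le t\le t+N\le n-2$,
\begin{equation}\label{szego}
-\ln\det(1-zA_x^U)=N\Lambda(z)+O(1),
\end{equation}
locally uniformly in the complex disc $|z|<1/\pi$. This is a version of known asymptotics for the Hilbert matrix \cite{FeG,GK}. We include a proof to have the uniformity in $U$.

By \eqref{kernel}, the kernel between sites on opposite sides of $x+\frac12$, at distances $\rho$ and $\rho'$, is $1/(\rho+\rho')$ plus $M^{-1}$ times a power series in $\rho/M$ and $\rho'/M$. Between sites on the same side there is only such a series. The series converge when both arguments are less than $\frac12$ in modulus, so they contribute $O(1)$ in trace norm. By \eqref{lip} we may thus consider $-\ln\det(1-z^2\mathcal H^2)$, where $\mathcal H=(1/(\rho+\rho'))$ is a section of the Hilbert matrix, of norm at most $\pi$.

Regard $\mathcal H$ as a step kernel on an interval contained in $[1,\infty)$, and write $1/(\rho+\rho')=\int_0^\infty e^{-y\rho}e^{-y\rho'}dy$. The function $e^{-y\rho}$ and its step version have $L^2$ norms at most $e^{-y}/\sqrt y$, and they differ by at most $\sqrt y\,e^{-y/2}$. Passing to the continuous kernel therefore costs $O(1)$ in trace norm.

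In the variable $\ln\rho$ the continuous operator is convolution with $1/(2\cosh\frac t2)$ on an interval of length $N+O(1)$. Its symbol is $\pi/\cosh\pi y$. As in \cite{Kac}, the trace of its $k$th power, $k\ge2$, is an integral over closed paths. Each path is weighted by the length of the interval minus the range of the path, when this is positive. Bounding the range by the sum of the step lengths shows that the trace is $\frac N{2\pi}\int(\pi/\cosh\pi y)^kdy+O(k\pi^k)$. Summing the series of the logarithm gives \eqref{szego}, because
\[
-\frac1{2\pi}\int_{-\infty}^\infty\ln\Big(1-\frac{\sin^2\vartheta}{\cosh^2\pi y}\Big)dy=\frac{\vartheta^2}{\pi^2}.
\]
The last identity follows on differentiating in $\vartheta$ and substituting $\tanh\pi y$. In particular, by \eqref{trace}, $Z(A_x)=M^{\Lambda(s)}e^{O(1)}$.

\subsection{Barrier estimates}
Let $v=\Lambda'(s)$ and $\Lambda^*=\Lambda^*(v)$. Take a large integer $N$, put $\nu=\ln N$, and let $U=U(t_0,t_0+N)$ with $20\nu\le t_0\le n-2-N$. We attach to $U$ the walk
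\[
Y(t)=X_x^{U(t_0,t_0+t)}-vt,\qquad t=0,1,\ldots,N .
\]
We prove two estimates, in which $C_1$ is a constant.
\begin{itemize}
\item[(B1)] For each $|u|\le2\sqrt N$ there are $u',b$ with $|u'-u|\le\nu^{C_1}$ and $0\le b\le\nu^{C_1}$, such that the event
$F=\{Y(N)\ge u',\ Y(t)\ge ut/N-b\text{ for all }t\}$ satisfies
\[
N^{-3/2-o(1)}\le e^{\Lambda^*N+su'}\,\PP(F)\le C .
\]
Moreover, lowering all thresholds by $1/N$ multiplies $\PP(F)$ by $1+o(1)$.
\item[(B2)] For $t_0=\lceil\ell^2\rceil$ and $N=\lfloor n\rfloor-2-t_0$,
\[
\E\{e^{sX_x};\ Y(t)\ge-\ell^4\text{ for all }t,\ Y(N)\le\ell^4\}\le M^{\Lambda(s)}n^{-3/2+o(1)} .
\]
\end{itemize}

We begin with the Gaussian vector $g$. Let $H=A_x^U$ for (B1) and $H=A_x$ for (B2). In both cases $\|H-A_x^U\|_1\le\nu^3$. Let $\QQ$ be the law of $g$ reweighted by $e^{s\langle H\rangle_g}/Z(H)$. We claim that under $\QQ$ there is a coupling with a Brownian motion $B$, of variance $\Lambda''(s)$ per unit time, such that outside probability $Ce^{-c\nu^2}$
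\begin{equation}\label{BM}
|Y(t)-B(t)|\le\nu^C+\Delta(t)\ \text{ for all }t,\qquad\Delta(t)=\frac{\sqrt{1+\min(t,N-t)}-1}{\nu}.
\end{equation}

Choose integers $0=k_0<\cdots<k_d=N$ with $k_i-k_{i-1}\le1+\nu^{-5}\min(k_{i-1},N-k_i)$ and $d=O(\nu^6)$. The increments of $Y(t)+vt$ between these times are forms $\langle G_i\rangle_g$ with $\|G_i\|\le2\pi$. With $G_z=\sum z_iG_i$, their log-Laplace transform is
\[
\varphi(z)=-\ln\det(1-sH-G_z)-\ln Z(H).
\]
For $|z|\le c/\sqrt d$ the resolvent $R_z=(1-sH-G_z)^{-1}$ is bounded, and $R_0\ge\frac12$. Hence
\begin{gather*}
|\partial_{u'}\partial_u^2\varphi(z)|=2\,|\Tr R_zG_{u'}(R_zG_u)^2|\le C\sqrt d\,|u'|\,\|G_u\|_2^2,\\
\partial_u^2\varphi(0)=\Tr(R_0G_u)^2\ge\tfrac14\|G_u\|_2^2 .
\end{gather*}
So (Z1) applies with $\tau=C\sqrt d$. It couples the increments to a Gaussian vector within $\nu^C$, outside probability $Ce^{-c\nu^2}$.

To identify this vector, decouple the $d$ annuli between successive times $k_i$. By \eqref{trace}, \eqref{lip} and \eqref{szego},
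\[
\varphi(z)=\sum_i(k_i-k_{i-1})\big(\Lambda(s+z_i)-\Lambda(s)\big)+O(\nu^6).
\]
By Cauchy's estimates, the mean and covariance agree up to $\nu^C$ with those of the increments of $B(t)+vt$. Since $\|\sqrt\Sigma-\sqrt{\Sigma'}\|\le\|\Sigma-\Sigma'\|^{1/2}$ for covariance matrices, we obtain \eqref{BM} at the times $k_i$. For $k_{i-1}<t<k_i$, the same argument applied to the times $0,k_{i-1},t,N$ gives $|Y(t)-Y(k_{i-1})|\le\nu\sqrt{t-k_{i-1}}+\nu^C$ outside probability $Ce^{-c\nu^2}$. The same holds for $B$. A union bound and the choice of the $k_i$ complete the proof of \eqref{BM}.

By the reflection principle, for $1\le b\le\nu^C$ the event $\{\min_{[0,N]}B\ge-b,\ B(N)\le b\}$ has probability $N^{-3/2+o(1)}$. The shifts $\pm\Delta(t)$ and $ut/N$ have bounded Cameron-Martin norms, so their densities are bounded in every $L^p$. By H\"older's inequality they preserve this estimate. Also, $B$ oscillates by at most $\nu$ on every unit interval, outside probability $Ce^{-c\nu^2}$. With \eqref{BM} we get, for any fixed $C'$ and a large enough $C$,
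\begin{align}
\QQ\big(Y(t)\ge-\nu^{C'}\text{ for all }t,\ Y(N)\le\nu^{C'}\big)&\le N^{-3/2+o(1)},\label{Qup}\\
\QQ\big(Y(t)\ge ut/N-\nu^{C}\text{ for all }t,\ |Y(N)-u|\le\nu^{C}\big)&\ge N^{-3/2-o(1)}.\label{Qlow}
\end{align}

We return to $\xi$. Apply (Z2) on the two sides of $U$. Outside probability $Ce^{-cN^2}$ we have $|\one_U(\xi-g)|_x\le C(t_0+N^2)e^{-t_0/2}\le N^{-4}$. With the same probability $|\one_U\xi|_x\le N$, by the maximal Hoeffding inequality at each of the $N$ scales. By \eqref{bil}, the walks of $\xi$ and $g$ then differ by at most $2$, including the diagonal term.

For (B1), the pigeonhole principle restricts $Y(N)$ in \eqref{Qlow} to a unit interval, at the cost of a factor $N^{o(1)}$. Undoing the reweighting by \eqref{szego} and passing to $\xi$ gives the lower bound. The upper bound is Chernoff's, from \eqref{dom} and \eqref{szego}. Now lower the thresholds in $N$ steps of size $1/N$. The probability grows by a factor at most $CN^2$ in total, so some step changes it by a factor $1+o(1)$. We define $F$ by the thresholds at the start of that step.

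For (B2), the event involves only the entries in $U$. As in \eqref{dom}, replacing the other entries by Gaussians increases the mean. The coupling on $U$ then changes $X_x$ and $Y$ by $O(1)$ w.o.p., by \eqref{bil} and $|g|_*\le n$, and \eqref{Qup} applies. The exceptional event is negligible by H\"older's inequality and \eqref{dom} with a slightly larger $s$.

\subsection{Upper bound on the highest component}
In this subsection and the next, $s=s_*$ and $v=v_*$, so that $\Lambda^*=1$. Fix $\delta>0$, and take $t_0,N$ as in (B2).

For each integer $t\in[t_0,t_0+N]$, divide the circle into arcs with between $e^t/2$ and $e^t$ sites. Let $J_t(x)$ be the arc containing $x$ together with its two neighbours. Let $O_t(x)$ be the form $X_x$ restricted to the complement of $J_t(x)$. It is the same for all $x$ in one arc, because $A_x-A_{x'}=[\one_{(x,x']},h]$. For each $t$ there are thus only $O(e^{n-t})$ such forms. By \eqref{trace}, \eqref{dom} and \eqref{szego}, each exceeds $v(n-t)+\ell^2$ with probability at most $Ce^{-(n-t)-s\ell^2}$. Using \eqref{couple}, with probability tending to one the eigenvector satisfies
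\begin{equation}\label{barrier}
O_t(x)\le v(n-t)+\ell^2+1\qquad\text{for all }x,t .
\end{equation}

Put $\mu=vn-(\frac32-\delta)\ell/s$. By \eqref{couple} again, it suffices to show the following for $\xi$ and a fixed $x$: the event that $X_x\ge\mu$ and $O_t(x)\le v(n-t)+2\ell^2$ for all $t$ has probability $o(1/M)$.

The forms $X_x-O_t(x)-X_x^{U(t_0,t)}$ and $O_{t_0+N}(x)$ have bounded operator norms and trace norms $O(\ell^2)$. By \eqref{tail}, the part of the event where one of them exceeds $\ell^3$ in modulus has probability at most $Cne^{-s\mu}M^{\Lambda(s)}e^{-c\ell^3}$. On the remaining part the barrier gives $Y(t)\ge-2\ell^3$ for all $t$. It also gives $X_x^U\le X_x+2\ell^3\le O_{t_0}(x)+3\ell^3$, whence $Y(N)\le5\ell^3$. By (B2) the total probability is at most
\[
e^{-s\mu}M^{\Lambda(s)}n^{-3/2+o(1)}=M^{-1}n^{-\delta+o(1)} .
\]
This proves the upper bound in \eqref{res3}.

\subsection{Lower bound on the highest component}
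The error $\nu^{C_1}$ in (B1) is too large when $N$ is of order $n$. We therefore place a wide annulus between two narrow ones, whose errors are $o(\ell)$. The first lifts the walk far above the error of the second, and the third brings it down again. Put $w=\lceil\delta\ell\rceil$, $N_0=\lceil\ell^{2C_1+4}\rceil$ and
\[
t_0=w,\qquad t_1=t_0+N_0,\qquad t_2=t_3-N_0,\qquad t_3=\lfloor n\rfloor-2w .
\]
Let $F_i$ be the event (B1) for $U_i=U(t_{i-1},t_i)$, with parameters $u_i,u_i'$ chosen as follows. Take $u_1=\sqrt{N_0}$ and $u_2=0$. Define $\gamma$ by
\begin{equation}\label{gamma}
\PP(F_2)=e^{-(t_2-t_1)-su_2'+s\gamma},\qquad\text{so that}\quad-\Big(\frac3{2s}+o(1)\Big)\ell\le\gamma\le C .
\end{equation}
Finally take $u_3=\gamma-u_1'-u_2'$, which lies in $[-2\sqrt{N_0},0]$. The three events are independent. Their intersection $F^x$ has probability $\PP(F^x)=n^{o(1)}e^{-(t_3-t_0)}$, so
\begin{equation}\label{first}
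M\,\PP(F^x)=n^{3\delta+o(1)} .
\end{equation}
On $F^x$ we have
\begin{equation}\label{level}
\tilde X_x:=\sum_{i=1}^3X_x^{U_i}\ge vn-\Big(\frac3{2s}+3v\delta+o(1)\Big)\ell .
\end{equation}

We first check that $X_x$ is close to $\tilde X_x$ on $F^x$. For a unit vector $\phi$ supported in $U_i$, apply \eqref{lip} and \eqref{dom} to $A_x^{U_i}+c\phi\phi^*$. With (B1) this gives $\E\{e^{sc|\langle\phi,\xi\rangle|^2}\,|\,F_i\}\le(t_i-t_{i-1})^2$. By Jensen's inequality, the conditional second-moment matrix $\Sigma_i$ of $\one_{U_i}\xi$ has norm $O(\ell)$ for $i=2$ and $O(\ln\ell)$ for $i=1,3$. On the set $U_0$ of all other sites, $\Sigma_0$ is the identity.

The four parts of $\xi$ remain independent given $F^x$. The cross term between $U_i$ and $U_j$ thus has second moment at most $4\|\Sigma_i\|\,\|\Sigma_j\|\,\|\one_{U_i}A_x\one_{U_j}\|_2^2$, which is $O(\ell\ln\ell)$ by \eqref{trace}. The form $X_x^{U_0}$ has second moment $O(w)$. Consequently
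\begin{equation}\label{rest}
\PP\big(|X_x-\tilde X_x|>\delta\ell\ \big|\ F^x\big)=o(1).
\end{equation}

We turn to pairs of sites. If $|x-y|>2e^{t_3}$, the events $F^x$ and $F^y$ are independent. We claim that
\begin{equation}\label{pairs}
\sum_{y:\,|x-y|\le2e^{t_3}}\PP(F^x\cap F^y)\le n^{2\delta+o(1)}\,\PP(F^x).
\end{equation}
The sites with $|x-y|<e^{2w}$ obey this bound trivially. For any other $y$ in the sum, put $t=\lfloor\ln|x-y|\rfloor-w$, $J=\{\rho_y\le e^t\}$ and $\mathcal L=(t_3-t_0)+(t-t_0)$.

The event $F^x\cap F^y$ gives lower bounds on the three forms at $x$, and on the three forms at $y$ restricted to $J$. Let $H$ be the sum of these six matrices. By \eqref{trace}, deleting the rows and columns in $J$ from the matrices at $x$ changes each by $O(e^{-w/2})$ in trace norm. After this deletion the six blocks have disjoint supports. Hence $\|H\|\le\pi+o(1)$ and $Z(H)\le Ce^{\Lambda(s)\mathcal L}$. Chernoff's bound gives
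\begin{equation}\label{chern}
\PP(F^x\cap F^y)\le n^{o(1)}e^{-\mathcal L-s(\gamma+\gamma_t)},\qquad
\gamma_t=\begin{cases}0,&t\le t_1-w-2,\\ \sqrt{N_0}/2,&t_1-w-2<t<t_2,\\ \gamma,&t\ge t_2.\end{cases}
\end{equation}
Here $\gamma_t-o(\ell)$ is the lower bound that $F^y$ imposes on the sum of its walks up to radius $e^t$. In the middle range, \eqref{chern} is at most $n^{-1}e^{-\mathcal L}$.

In the other two ranges $J$ does not meet the annulus $U_2$ of $x$, and we can do better. By \eqref{tail}, the event that the deletion changes one of the forms by more than $1$ contributes at most the right side of \eqref{chern} times $C\exp(-ce^{w/2})$. This is negligible. Otherwise each of the six independent blocks obeys its own lower bound, up to $1$. We use Chernoff's bound for each block, except for the annulus $U_2$ of $x$ and, when $t\ge t_2$, that of $y$. For these we use the exact probability \eqref{gamma}, which gains a factor $e^{s\gamma}$ each time. The result is $\PP(F^x\cap F^y)\le n^{o(1)}e^{-\mathcal L}$.

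There are $O(e^{t+w})$ sites $y$ with a given $t$, and $e^{t+w-\mathcal L}=n^{2\delta+o(1)}\PP(F^x)$. The middle range contains at most $n$ values of $t$, and the other two contain $n^{o(1)}$. This proves \eqref{pairs}.

Now let $\mathcal Z$ count the sites at which the eigenvector $\psi$ satisfies $F^x$ with all thresholds lowered by $1/(2n)$. Under the coupling \eqref{couple}, this event lies w.o.p.\ between $F^x$ for $\xi$ and its version with thresholds lowered by $1/n$. By the last assertion of (B1), these two events have asymptotically equal probabilities, and the estimates above hold for both. Equations \eqref{first} and \eqref{pairs} give $\E\{\mathcal Z^2\}=(1+o(1))\E\{\mathcal Z\}^2$. Thus $\mathcal Z/\E\{\mathcal Z\}\to1$ in probability.

By \eqref{rest}, the mean number of counted sites with $X_x(\psi)<\tilde X_x(\psi)-2\delta\ell$ is $o(\E\{\mathcal Z\})$. With probability tending to one, some $X_x(\psi)$ therefore exceeds the level \eqref{level} minus $2\delta\ell$. Letting $\delta\to0$ completes the proof of \eqref{res3}.

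\subsection{Counting function and freezing}
Let $v>0$ be arbitrary, with $s$ given by \eqref{param}. Chernoff's bound gives $\PP(X_x\ge vn-1)\le CM^{-\Lambda^*(v)}$. With \eqref{couple} and Markov's inequality this yields both upper bounds in \eqref{res2}.

For the lower bounds one annulus is enough. Take $w=\lceil\sqrt n\rceil$, $t_0=w$ and $N=\lfloor n\rfloor-3w$. Let $F^x$ be the event (B1) with $u=0$, so that $\PP(F^x)=e^{-\Lambda^*N+o(w)}$. As in the proof of \eqref{rest}, $X_x-X_x^U$ has conditional second moment $O(w)$. Hence $X_x\ge vn-Cw$ with conditional probability $1-o(1)$.

If $v<v_*$, then $\Lambda^*<1$. The argument leading to \eqref{chern} gives $\PP(F^y\,|\,F^x)\le e^{-\Lambda^*(t-t_0)+o(w)}$. The sum of these conditional probabilities over $|x-y|\le2e^{t_0+N}$ is at most $e^{(1-\Lambda^*)N+2w+o(w)}$. This is negligible compared with $M\PP(F^x)=e^{(1-\Lambda^*)N+3w+o(w)}$, so the count concentrates as before. Applying these facts with a slightly larger $v$, and using the continuity of $\Lambda^*$, gives both lower bounds in \eqref{res2}.

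Finally, $\sum_xp_x^q=M^{-q}\sum_xe^{sV_x/|\epsilon|}$ for $q=s/|\epsilon|$, now with any $s>0$. Split the last sum according to a fine fixed grid of levels $v$, and use \eqref{res2} and \eqref{res3}. Its logarithm divided by $n$ converges in probability to $\max_{0\le v\le v_*}(1-\Lambda^*(v)+sv)$. The maximum equals $1+\Lambda(s)$ for $s\le s_*$ and $sv_*$ for $s\ge s_*$, which is \eqref{res2b}.

\section{Comparison with simpler models}
By \eqref{res1}, the field $V_x/\epsilon$ has the same limiting covariance as the Gaussian $1/f$ noise. That model, the random energy model and the Derrida-Spohn tree used for comparison in \cite{FG} all have $s^2$ in place of $\Lambda(s)$. They freeze at $s=1$, with a maximum close to $2\ln M$. For the RSE,
\[
\Lambda(s)=s^2+\frac{\pi^2}3s^4+\cdots,
\]
so the parabola of \cite{BG} is recovered when $q|\epsilon|$ is small. The edge of the spectrum, however, corresponds to $q$ of order $1/|\epsilon|$, where all cumulants contribute. The distance $1-\alpha_-\approx3.81|\epsilon|$ is almost twice the parabolic value $2|\epsilon|$, however small $\epsilon$ is.

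The reason is visible in \eqref{res1b}. Each scale contributes a product of Gaussian variables, which has exponential tails. Accordingly the annealed spectrum $1-\Lambda^*(v)$ decreases only linearly at large $v$, with slope tending to $-1/\pi$.

A departure from the parabola at large $q$ and $a$ close to $1$ was seen in \cite{FG} and attributed there to numerical error. Our result shows that a true departure exists in the range \eqref{range}, although that range does not contain the parameters of those simulations.

\section{Conclusion}
We have shown that the log-intensity of weakly multifractal RSE eigenvectors is a logarithmically correlated quadratic form in effectively independent phases. This turns the perturbative covariance of \cite{FG} into a theorem valid for matrices of size up to $\exp(|\epsilon|^{-1/C_0})$. It also gives the limiting field, the spectrum of high values, the freezing transition and the first two terms of the maximum. The coefficient $3/2$ predicted in \cite{FLR} holds, although the constants $\alpha_-$ and $f'(\alpha_-)$ are not those of a Gaussian field.

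Two questions are left open. We have not determined the fluctuations of the maximum below the order $\ln\ln M$. Nor do our proofs cover fixed $\epsilon$ as $M\to\infty$: they use the fact that in the range \eqref{range} all intensities remain close to $1/M$.

\end{document}
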